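\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
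\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{romanenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
 {\end{enumerate}}

\begin{document}

\title[$E_8$ modulo $2$ and $E(5|10)$]{The Lie algebra $E_8$ reduces to $E(5|10)$ modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Lie algebra of type $E_8$ over $\ZZ[\sqrt2]$ is constructed which is simple modulo every prime, and whose reduction modulo $\sqrt2$ is a characteristic $2$ analogue of the exceptional Lie superalgebra of vector fields $E(5|10)$. More generally, every Jordan grading on an exceptional simple Lie algebra by a $p$-group, $p=2$ or $3$, is shown to have a nonclassical simple reduction modulo $p$. For $E_6$ this reduction is a Skryabin algebra.
\end{abstract}

\maketitle

\section{Introduction}

The exceptional simple Lie algebras carry some very symmetric gradings with trivial neutral component. Alekseevskii \cite{Ale} found them when he classified the Jordan subgroups of the simple Lie groups. Thompson \cite{Tho} used one of them, the Dempwolff decomposition of $\fre_8$ into $31$ Cartan subalgebras, in his work on the sporadic group that bears his name. The fine gradings on $\fre_8$ with trivial neutral component were classified by Draper and Elduque \cite{DE} and by Yu \cite{Yu}. For the general theory see \cite{EK}, and for recent work on gradings having a Cartan subalgebra as a component see \cite{DEK}.

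A grading by a $p$-group with trivial neutral component has no counterpart on the classical Lie algebra of type $E_8$ in characteristic $p$, because a connected diagonalizable group scheme of automorphisms lies in a maximal torus. It is therefore customary to say that these gradings disappear in characteristic $p$.

Our purpose is to show that, for $p=2$ and $p=3$, the Jordan gradings do survive, on other simple Lie algebras. The algebras that appear were discovered with no reference to the exceptional Lie algebras of characteristic $0$, and they turn out to be reductions of them.

\smallskip

The most remarkable one comes from the infinite dimensional Lie superalgebra $E(5|10)$ (see \cite{Kac,Shch}). Its even part consists of the divergence-free vector fields in five variables, its odd part consists of the closed $2$-forms, and the bracket of two forms is their exterior product. In characteristic $2$ the same formulas define Lie algebras, with finite dimensional simple subquotients \cite{BGLLS}. With three variables and $1$-forms, they define Lie algebras in characteristic $3$: the series $X$ of Skryabin \cite{Skr}. We write $\cE$ and $\cX$ for the algebras of these two kinds, of dimension $248$ and $78$, built from exact forms on truncated polynomials and the logarithmic volume form. We write $\cS(n)$ for the corresponding special Lie algebra of Cartan type. The precise definitions are in Section~\ref{se:fields}.

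\smallskip

Here is our main result.

\begin{theorem}\label{th:main}
Let $p=2$ or $3$. Each exceptional simple Lie algebra over $\overline{\QQ}_p$, endowed with a Jordan grading by a $p$-group, contains a graded order whose reduction is simple and not classical. This reduction is:
\begin{romanenumerate}
\item the algebra $\cE$, for the $\ZZ_2^5$-grading on $\fre_8$;
\item the Skryabin algebra $\cX$, for the $\ZZ_3^3$-grading on $\fre_6$;
\item the special algebra $\cS(3)$, for the $\ZZ_3^3$-grading on $\frf_4$ and for the $\ZZ_2^3$-grading on $\frg_2$.
\end{romanenumerate}
\end{theorem}

For $\fre_8$ the order is defined globally.

\begin{theorem}\label{th:global}
There is a Lie algebra $\cM$ over $\ZZ[\sqrt2]$, free of rank $248$, such that:
\begin{romanenumerate}
\item $\cM\otimes\overline{\QQ}\cong\fre_8$, and the group $2^{5+10}{\cdot}\GL_5(2)$ acts faithfully on $\cM$;
\item modulo any odd prime, $\cM$ is a form of the classical simple Lie algebra of type $E_8$;
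\item $\cM/\sqrt2\cM$ is isomorphic to $\cE$ over $\FF_2$.
\end{romanenumerate}
\end{theorem}

It follows that the usual $\ZZ$-graded versions of these algebras, attached to the volume form $dx_1\wedge\cdots\wedge dx_n$, lift to characteristic $0$ as well (Corollary~\ref{co:graded}).

\smallskip

The prototype for these statements is well known: the Pauli grading on $\frsl_p$, suitably scaled, reduces modulo $p$ to a Hamiltonian algebra. Lattices invariant under the normalizers of Jordan subgroups have been studied at length by Thompson and by Kostrikin, Tiep and their collaborators; see \cite{KT}. Each homogeneous component of $\cM$ is a copy of the balanced Barnes--Wall lattice of Nebe, Rains and Sloane \cite{NRS}. As far as we know, the connection of $\fre_8$ with $E(5|10)$, and of $\fre_6$ with the Skryabin algebras, has not been observed before.

Our theorems are existence theorems. We do not classify all the simple reductions of the exceptional Lie algebras in characteristic $2$ or $3$.

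\medskip

We now fix the terminology. Given a prime $p$, let $\cO$ be the valuation ring of $\overline{\QQ}_p$, with maximal ideal $\frm$ and residue field $\overline{\FF}_p$. An \emph{order} in a finite dimensional Lie algebra $\frg$ over $\overline{\QQ}_p$ is the $\cO$-span $\cM$ of a basis, provided that $[\cM,\cM]\subseteq\cM$. Its \emph{reduction} is the Lie algebra $\cM/\frm\cM$. If $\frg$ is graded, the order is called \emph{graded} when it is spanned by homogeneous elements.

Let $\frg$ be simple and let $A$ be an elementary abelian $p$-subgroup of $\Aut(\frg)$. We write its character group $V$ additively and regard it as a vector space over $\FF_p$, so that $A=V^*$ once a primitive $p$-th root of unity is chosen. The eigenspaces of $A$ form a grading $\frg=\bigoplus_{v\in V}\frg_v$. The normalizer $N$ of $A$ permutes the components, and $N_v$ will denote the stabilizer of $v$.

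The four gradings in Theorem~\ref{th:main} have $\frg_0=0$. We use only the following facts about them (see \cite{Ale,Eld,KT}, and \cite{Tho,Gri} for $\fre_8$).
\begin{itemize}
\item For $\frg_2$ ($p=2$) and $\frf_4$ ($p=3$), $\dim V=3$, $N/A=\SL(V)$, and $\dim\frg_v=2$ for $v\ne0$.
\item The grading on $\fre_6=\frf_4\oplus\cJ$, where $\cJ$ is the $26$-dimensional module, is given by the same subgroup $A$ of $\Aut(\frf_4)$. Here $[\cJ,\cJ]=\frf_4$ and $\dim\cJ_v=1$ for $v\neq0$.
\item For $\fre_8$, $\dim V=5$ and each $\frg_v$, $v\ne0$, is a Cartan subalgebra. The centralizer $P$ of $A$ has order $2^{15}$, its center, derived subgroup and Frattini subgroup all equal $A$, and $N/P=\GL(V)$.
\end{itemize}

\smallskip

Section~\ref{se:fields} introduces the modular Lie algebras and shows that their brackets are almost determined by symmetry. Section~\ref{se:three} treats $\frg_2$, $\frf_4$ and $\fre_6$. In Section~\ref{se:coordinates} we find coordinates in which the bracket of two components of $\fre_8$ is the product of functions on $\FF_2^3$, and in Section~\ref{se:reduction} we use them to construct $\cM$ and reduce it. The last section deals with the odd primes and with some related reductions.

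\bigskip

\section{Vector fields and exact forms}\label{se:fields}

In this section $k$ is a field of characteristic $p$ and $V$ is a vector space over $\FF_p$ of dimension $n\geq3$. Dual spaces and exterior powers are extended to $k$ without change of notation, and $v^\perp$ is the annihilator of $v$ in $V^*$.

Let $R$ be the group algebra of $V$, with basis $\{t^v:v\in V\}$. Each $\xi\in V^*$ gives a derivation $\partial_\xi$ of $R$, with $\partial_\xi t^w=\xi(w)t^w$, and
\begin{equation}\label{eq:fields}
[t^v\partial_\xi,t^w\partial_\eta]=t^{v+w}\bigl(\xi(w)\partial_\eta-\eta(v)\partial_\xi\bigr).
\end{equation}
We identify $v\in V$ with the $1$-form $t^{-v}dt^v$. The $m$-forms are then the elements of $R\otimes\wedge^mV$, and the exact ones form the space
\[
\cB^m=\bigoplus_{v\ne0}t^v\bigl(v\wedge(\wedge^{m-1}V)\bigr).
\]
Fix a generator $\omega$ of $\wedge^nV$ over $\FF_p$. Under the contraction $D\mapsto\iota_D\omega$, the space $\cB^{n-1}$ corresponds to the Lie algebra
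\[
\cS(n)=\bigoplus_{v\ne0}\{t^v\partial_\xi:\xi\in v^\perp\},
\]
of dimension $(n-1)(p^n-1)$. It acts on $\cB^m$ by Lie derivatives: $[D,\gamma]=d\iota_D\gamma$. If $n=2m+1$ and $\gamma,\gamma'\in\cB^m$, let $[\gamma,\gamma']$ be the element of $\cS(n)$ corresponding to $\gamma\wedge\gamma'$. With these brackets we define
\[
\cX=\cS(3)\oplus\cB^1\quad(p=3),\qquad\qquad \cE=\cS(5)\oplus\cB^2\quad(p=2).
\]
The Jacobi identity for $\cX$ and $\cE$ is known, but we will not need it, as it follows from Theorem~\ref{th:main}. All these algebras are graded by $V$ with trivial neutral component, and $\SL(V)$ acts on them by automorphisms. Elements whose degrees are linearly dependent commute.

\begin{proposition}\label{pr:simple}
The algebras $\cS(3)$, $\cX$ and $\cE$ are simple and not restricted. In particular they are not classical.
\end{proposition}
\begin{proof}
Let $\cL$ be one of them. If $\xi(v)=0$, then $(t^v\partial_\xi)^p=\partial_\xi^p$, and therefore
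\begin{equation}\label{eq:power}
(\ad t^v\partial_\xi)^p\ \text{acts on $\cL_w$ as the scalar $\xi(w)^p$}.
\end{equation}
For $\xi\ne0$ this is a nonzero operator of degree $0$. Since $\cL_0=0$, it is not inner, and $\cL$ is not restricted.

The operators \eqref{eq:power} separate the degrees, so any nonzero ideal $I$ is graded. Take $0\ne x=t^v\partial_\xi+\gamma\in I\cap\cL_v$, where $\gamma$ is a form (absent for $\cS(3)$). If $\xi=0$, the bracket of $x$ with a suitable homogeneous exact form is a nonzero vector field. If $\xi\ne0$, choose $w$ with $\xi(w)\ne0$, and $0\neq\eta\in v^\perp\cap w^\perp$ with $\iota_{\partial_\eta}\gamma=0$. The last condition is automatic for $n=3$, and it is one linear equation on a space of dimension $3$ for $n=5$. Then $[x,t^w\partial_\eta]=\xi(w)t^{v+w}\partial_\eta$.

In both cases $I$ contains a nonzero element $t^u\partial_\eta$. By \eqref{eq:power} it contains $\cL_w$ whenever $\eta(w)\ne0$. Given $z\ne0$, choose such a $w$ independent of $z$, and $\zeta\in w^\perp$ with $\zeta(z)\neq0$. Then $t^w\partial_\zeta\in I$, so $\cL_z\subseteq I$. Thus $I=\cL$.
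\end{proof}

The next lemma will let us recognize these algebras.

\begin{lemma}\label{le:products}
Let $v,w\in V$ be independent, let $u=v+w$, and let $H$ be the subgroup of $\SL(V)$ fixing $v$ and $w$.
\begin{romanenumerate}
\item Every $H$-equivariant bilinear map $v^\perp\times w^\perp\to u^\perp$ has the form
\[
(\xi,\eta)\mapsto a\bigl(\xi(w)\eta-\eta(v)\xi\bigr)+\xi(w)\eta(v)\nu,
\]
with $a\in k$ and $\nu\in v^\perp\cap w^\perp$. If $n\geq4$, then $\nu=0$.
\item If $n=5$ and $k=\FF_2$, there is exactly one nonzero $H$-equivariant bilinear map of each of the kinds
\[
v^\perp\times w^\perp\to u^\perp,\quad
v^\perp\times V/\langle w\rangle\to V/\langle u\rangle,\quad
V/\langle v\rangle\times V/\langle w\rangle\to u^\perp.
\]
Under the identifications $V/\langle z\rangle\cong z\wedge V$, these maps are the brackets of $\cE$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
(i) Let $b$ be such a map and put $Z=v^\perp\cap w^\perp$. Choose $\xi\in v^\perp$ and $\eta\in w^\perp$, defined over $\FF_p$, with $\xi(w)=\eta(v)=1$. Write $b(\xi,\eta)=a(\eta-\xi)+\nu$ with $\nu\in Z$. For any $\lambda,\mu\in Z$ defined over $\FF_p$, some element of $H$ fixes $Z$ pointwise and sends $\xi,\eta$ to $\xi+\lambda,\eta+\mu$. Hence
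\[
b(\xi+\lambda,\eta+\mu)=b(\xi,\eta)+a(\mu-\lambda).
\]
This gives $b(\lambda,\eta)=-a\lambda$, $b(\xi,\mu)=a\mu$ and $b(\lambda,\mu)=0$, which is the stated formula. Its first summand is equivariant, so $H$ fixes $\nu$. As $H$ induces $\SL_{n-2}(p)$ on $Z$, we get $\nu=0$ for $n\geq4$.

(ii) The brackets of $\cE$ are nonzero maps of the three kinds, so only uniqueness is at stake. The first kind is settled by (i). So is the second, which is dual to $v^\perp\times u^\perp\to w^\perp$, with $w=v+u$.

A map of the third kind is an invariant trilinear form on $V/\langle v\rangle\times V/\langle w\rangle\times V/\langle u\rangle$. Let $W$ be a complement of $\langle v,w\rangle$. As a module for $\GL(W)\subseteq H$, each factor is $\FF_2\oplus W$. There are no nonzero invariant linear or bilinear forms on $W$. An invariant trilinear form $f$ on $W$ is a multiple of the determinant: for independent $x,y$, the functional $f(x,y,\cdot)$ is fixed by the stabilizer of $x$ and $y$, and $\GL(W)$ is transitive on such pairs, which span $W\otimes W$. So the $\GL(W)$-invariant forms are spanned by the determinant and by the product of the three $\FF_2$-coordinates. The former is $H$-invariant and the latter is not.
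\end{proof}

\bigskip

\section{The gradings by $\ZZ_p^3$}\label{se:three}

Throughout this section the ground field is $\overline{\QQ}_p$, $k=\overline{\FF}_p$ and $\dim V=3$. We write $v\times w$ for the linear form $\det(v,w,\cdot)$.

\begin{theorem}\label{th:special}
Let $\frg=\frg_2$ and $p=2$, or $\frg=\frf_4$ and $p=3$. Then $\frg$ contains an $N$-invariant graded order $\cM$ whose reduction is isomorphic to $\cS(3)$, compatibly with the gradings and the actions of $\SL(V)$.
\end{theorem}
\begin{proof}
Fix $v\ne0$. The subalgebra $\frh=\bigoplus_{j=1}^{p-1}\frg_{jv}$ is the fixed subalgebra of $\ker v\subseteq A$. It is reductive and has an automorphism without nonzero fixed points, so it is toral. Its dimension shows that it is the Lie algebra of a maximal torus $T$.

Take $\theta\in A\setminus\ker v$. Through $\theta$, the cocharacter lattice $\Lambda$ of $T$ is a free module of rank $2$ over $\ZZ[\zeta]$, where $\zeta$ is the root of unity by which $\theta$ acts on $\frg_v$. The group $N_v$ acts $\ZZ[\zeta]$-linearly, and $\Lambda/(1-\zeta)\Lambda$ is isomorphic to the group $T^\theta$ of fixed points, which thus has order $p^2$. Now $\ker v$ centralizes $T$, so it lies in $T^\theta$, and hence $T^\theta=\ker v$. It follows that $\frg_v\cong\Lambda\otimes_{\ZZ[\zeta]}\overline{\QQ}_p$ contains an $N_v$-invariant $\cO$-lattice $\cM_v$ whose reduction is the $N_v$-module $v^\perp$.

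Let $\cM$ be the sum of the translates of $\cM_v$ under $N$. After multiplying $\cM$ by a scalar, we have $[\cM,\cM]\subseteq\cM$ and $[\cM,\cM]\not\subseteq\frm\cM$. The group $A$ acts trivially on $\cM/\frm\cM$, which we may therefore identify with $\cS(3)$ as a graded $\SL(V)$-module. Denote its bracket by $*$. It is nonzero, and it vanishes on elements with dependent degrees. Since $\SL(V)$ is transitive on independent pairs, Lemma~\ref{le:products} provides $a,c\in k$ such that
\[
t^v\partial_\xi*t^w\partial_\eta=a[t^v\partial_\xi,t^w\partial_\eta]+c\,\xi(w)\eta(v)\,t^{v+w}\partial_{v\times w}
\]
for all $v,w$.

Let $v_1,v_2,v_3$ be a basis of determinant $1$, with dual derivations $\partial_1,\partial_2,\partial_3$. For $x=t^{v_1}\partial_2$, $y=t^{v_2}\partial_1$ and $z=t^{v_3}\partial_1$ we have $y*z=0$ and, with $s=v_1+v_2+v_3$,
\[
\begin{split}
(x*y)*z&=t^s\bigl((c^2-a^2)(\partial_1-\partial_2)+ac(\partial_1-\partial_3)\bigr),\\
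(z*x)*y&=t^s\bigl(a^2(\partial_1-\partial_2)-ac(\partial_1-\partial_3)\bigr).
\end{split}
\]
The Jacobi identity forces $c=0$. Then $a\neq0$, and rescaling the identification we get $a=1$.
\end{proof}

\begin{theorem}\label{th:E6}
For $p=3$, the order $\cM$ of $\frf_4$ extends to a graded order of $\fre_6=\frf_4\oplus\cJ$ with reduction $\cX$.
\end{theorem}
\begin{proof}
Here $N$ is still the normalizer of $A$ in $\Aut(\frf_4)$. Let $\cM'$ be an $N$-invariant graded lattice in $\cJ$. Elements with dependent degrees commute, by the first argument in the previous proof. By transitivity, there is a scalar $c\ne0$ such that
\[
[\cM_v,\cM'_w]=c\,\cM'_{v+w}\quad\text{for all independent $v,w$}.
\]

We claim that $c$ is a unit. As $k$ is infinite, there is $x\in\cM_v\setminus\frm\cM_v$ with $[x,\cM'_w]=c\,\cM'_{v+w}$ for all $24$ vectors $w\notin\langle v\rangle$. The $24$ nonzero eigenvalues of $\ad x$ on $\cJ$ are then unit multiples of $c$. They are the values at $x$ of the short roots of $\frf_4$, so every root takes a value in $c\,\cO$. The roots take values in $\cO$ because $\ad x$ preserves $\cM$, and by \eqref{eq:power} some root takes a unit value. This proves the claim.

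Multiplying $\cM'$ by a scalar, we may assume that $[\cM',\cM']$ is contained in $\cM$ but not in $\frm\cM$. Then $\cM\oplus\cM'$ is an order. The group $N_v$ is generated by $3$-elements, so it acts trivially on the line $\cM'_v/\frm\cM'_v$. Hence $\cM'/\frm\cM'$ has a basis $\{j_v:v\ne0\}$ permuted by $\SL(V)$; we put $j_0=0$.

For $H$ as in Lemma~\ref{le:products}, the $H$-invariant linear forms on $v^\perp$ are the multiples of $\xi\mapsto\xi(w)$, and the $H$-fixed vectors in $(v+w)^\perp$ are the multiples of $v\times w$. So there are $a,b\in k^\times$ with
\[
[t^v\partial_\xi,j_w]=a\,\xi(w)j_{v+w},\qquad [j_v,j_w]=b\,t^{v+w}\partial_{v\times w}.
\]
Since the first formula defines a representation, \eqref{eq:fields} gives $a^2=a$, that is, $a=1$. Rescaling the $j_v$ we get $b=1$. Now $j_v\mapsto dt^v$ yields an isomorphism onto $\cX$.
\end{proof}

\bigskip

\section{The Dempwolff grading. Coordinates}\label{se:coordinates}

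From now on $\frg=\fre_8$, \emph{over an algebraically closed field of characteristic zero}, and $\dim V=5$. Let $\bi$ be a square root of $-1$. For $v\ne0$, let $T_v$ be the maximal torus with Lie algebra $\frg_v$, and let $\Lambda_v\subseteq\frg_v$ be $\bi$ times the coroot lattice. Thus $\Lambda_v/2\Lambda_v$ is naturally the group $T_v[2]$ of elements of order at most $2$ in $T_v$. The subgroup $\ker v$ of $A$ centralizes $T_v$, and the other elements of $A$ invert it. Therefore
\begin{equation}\label{eq:torus}
\ker v\subseteq T_v[2]\subseteq P.
\end{equation}

\begin{lemma}\label{le:coordinates}
Let $v,w\in V$ be independent and let $u=v+w$. There are bases $\{e^z_q:q\in\FF_2^3\}$ of $\frg_z$, for $z\in\{v,w,u\}$, such that:
\begin{romanenumerate}
\item $[e^v_q,e^w_r]=\delta_{qr}e^u_q$;
\item the group induced by $P$ on $\frg_z$ consists of all the maps $e^z_q\mapsto(-1)^{\ell(q)}e^z_{q+a}$, with $a\in\FF_2^3$ and $\ell:\FF_2^3\to\FF_2$ an affine function;
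\item $\Lambda_z$ consists of the elements $\sum_qf(q)e^z_q$ where $f$ takes integer values and is affine modulo $2$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
The subalgebra $\frs=\frg_v\oplus\frg_w\oplus\frg_u$ is fixed by $\ker v\cap\ker w$, and it is the whole fixed subalgebra, so it is reductive. Its center lies in $\frg_v\cap\frg_w=0$. Being semisimple of rank $8$ and dimension $24$, it is the sum of eight ideals $\frs_q\cong\frsl_2$, indexed by a set $\Omega$.

Each of the three Cartan subalgebras $\frg_z$ meets $\frs_q$ in a line, spanned by a coroot $h^z_q$, and these three lines are orthogonal for the Killing form. Put $e_q^z=\frac{\bi}{2}h^z_q$. As for the Pauli matrices,
\begin{equation}\label{eq:signs}
[e^v_q,e^w_r]=(-1)^{s(q)}\delta_{qr}e^u_q
\end{equation}
for some $s:\Omega\to\FF_2$. The group $P$ permutes the ideals, so it acts on each basis by signed permutations.

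The eight coroots $h^z_q$ are orthogonal and the coroot lattice is even and unimodular. Hence $\Lambda_z$ consists of the elements $\sum f(q)e^z_q$, with $f$ integral, whose reduction modulo $2$ lies in a certain self-dual doubly even code $C_z\subseteq\FF_2^\Omega$. The corresponding element of $T_z[2]$ multiplies $e^{z'}_q$ by $(-1)^{f(q)}$, for $z'\ne z$. Since $C_z=C_z^\perp$ has no word of weight $2$, the group $T_z[2]$ acts on the eight coordinate lines of $\frg_{z'}$ through different characters. By \eqref{eq:torus}, the irreducible $P$-submodules of each $\frg_z$ are thus the spans of the $P$-orbits in $\Omega$.

We claim that there is only one orbit. Otherwise every orbit has size at most $4$. None has size $1$, because $-1$ is induced on $\frg_v$ by an element of the derived subgroup $A$ of $P$. So $\frg_v$ has at most four irreducible submodules. Take $g\in N_v$ of order $7$ acting nontrivially on $\ker v$. It preserves each of these submodules. They are spanned by elements of $\Lambda_v$ and have dimension less than $6$, so $g$ acts trivially on them. Then $g$ centralizes $T_v$, which contradicts \eqref{eq:torus}.

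Since $A$ acts trivially on $\Omega$ and $P/A$ is elementary abelian, we can identify $\Omega$ with $\FF_2^3$ so that $P$ acts by translations. Let $P_z$ be the group induced by $P$ on $\frg_z$. Its squares and commutators are $\pm1$, so its diagonal elements are sign changes by affine functions. There are $16$ affine functions, and each code $C_{z'}$, $z'\neq z$, already provides $16$ diagonal elements. Hence all three codes equal the space of affine functions. This proves (iii), which is not affected by changing the signs of the basis vectors.

It also follows that $P_z$ has order $2^7$. It is irreducible, so it is extraspecial. Its diagonal subgroup gives a totally singular subspace of dimension $3$ in the quadratic space $P_z/\{\pm1\}$. A totally singular complement lifts to an elementary abelian subgroup of order $8$ acting regularly on $\Omega$. Change the signs of the $e^z_q$ so that this subgroup permutes them. Then (ii) holds.

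Finally, applying $P$ to \eqref{eq:signs}, we see that $q\mapsto s(q+a)+s(q)$ is affine for every $a$. So we may replace $e^u_q$ by $(-1)^{s(q)}e^u_q$ without spoiling (ii), and this gives (i).
\end{proof}

\bigskip

\section{The Dempwolff grading. Reduction modulo $2$}\label{se:reduction}

The order is defined without reference to coordinates:
\[
\Lambda'_v=\sum_{g\in P}(g-1)\Lambda_v,\qquad
\cM_v=\ZZ[\sqrt2]\,\Lambda'_v+\sqrt2\,\ZZ[\sqrt2]\,\Lambda_v,\qquad
\cM=\bigoplus_{v\ne0}\cM_v.
\]
It is clearly invariant under $N$.

For $v,w,u$ as in Lemma~\ref{le:coordinates}, identify each of $\frg_v$, $\frg_w$, $\frg_u$ with the space of functions on $\FF_2^3$. The bracket $\frg_v\times\frg_w\to\frg_u$ becomes the pointwise product. Let $x_1,x_2,x_3$ be the coordinate functions, with values in $\{0,1\}\subseteq\ZZ$, and put $y_i=\sqrt2\,x_i$.

\begin{lemma}\label{le:order}
For $z\in\{v,w,u\}$, the eight monomials $y_I=\prod_{i\in I}y_i$, $I\subseteq\{1,2,3\}$, form a $\ZZ[\sqrt2]$-basis of $\cM_z$. The lattice $\cM$ is closed under the bracket, and $P$ acts trivially on $\cM/\sqrt2\cM$.
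\end{lemma}
\begin{proof}
By Lemma~\ref{le:coordinates}(iii), $\Lambda_z$ has the $\ZZ$-basis
\begin{equation}\label{eq:Lambda}
1,\quad x_i,\quad 2x_ix_j,\quad 2x_1x_2x_3\qquad(i<j).
\end{equation}
The group induced by $P$ is generated by $-1$, the multiplications by $1-2x_i$, and the substitutions $x_i\mapsto1-x_i$. Applying $g-1$ to \eqref{eq:Lambda} for these generators $g$, we find that $\Lambda'_z$ has the basis
\begin{equation}\label{eq:Lambdaprime}
1,\quad 2x_i,\quad 2x_ix_j,\quad 4x_1x_2x_3.
\end{equation}
The first assertion follows. Since $y_i^2=\sqrt2\,y_i$, the span of the $y_I$ is a ring, so $[\cM_v,\cM_w]\subseteq\cM_u$; also $[\cM_v,\cM_v]=0$. The generators above are $-1$, the multiplications by $1-\sqrt2\,y_i$ and the substitutions $y_i\mapsto\sqrt2-y_i$, and they are all trivial modulo $\sqrt2$.
\end{proof}

\begin{theorem}\label{th:E8}
The Lie algebra $\cL=\cM/\sqrt2\cM$ is isomorphic to $\cE$ over $\FF_2$, compatibly with the gradings and the actions of $\GL(V)$.
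\end{theorem}
\begin{proof}
By Lemma~\ref{le:order}, $N/P=\GL(V)$ acts on $\cL$. Let $\cL^+_z$ and $\cL^-_z$ be the images in $\cL_z$ of $\Lambda'_z$ and $\sqrt2\Lambda_z$. By \eqref{eq:Lambda} and \eqref{eq:Lambdaprime}, they are spanned by the $y_I$ with $\lvert I\rvert$ even and odd respectively. Thus $\cL_z=\cL_z^+\oplus\cL_z^-$, and there are natural isomorphisms
\[
\cL^+_z\cong\Lambda'_z/2\Lambda_z,\qquad \cL^-_z\cong\Lambda_z/\Lambda'_z
\]
of spaces of dimension $4$.

The subgroup $\Lambda'_z/2\Lambda_z$ of $T_z[2]\subseteq P$ is centralized by $P$, so it lies in the center $A$ of $P$. It acts trivially on $\frg_z$ and has order $16$, so it equals $\ker z=z^\perp$. For the unimodular form on $\Lambda_z$, the subspace $\Lambda'_z/2\Lambda_z$ is orthogonal to every $P$-fixed vector of $\Lambda_z/2\Lambda_z$, by the definition of $\Lambda'_z$. Hence it is its own orthogonal complement, and $\Lambda_z/\Lambda'_z$ is its dual. We have obtained identifications
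\[
\cL^+_z=z^\perp,\qquad \cL_z^-=V/\langle z\rangle\cong z\wedge V,
\]
compatible with $N$. Together they identify $\cL$ with $\cE$ as a graded $\GL(V)$-module.

It remains to compare the brackets. Both vanish on two elements of the same degree. For independent $v,w$, the bracket $\cL_v\times\cL_w\to\cL_u$ is the multiplication of the algebra
\[
\FF_2[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2).
\]
This multiplication respects the parity of the monomials, so it restricts to maps
\[
\cL^+_v\times\cL^+_w\to\cL^+_u,\qquad
\cL^+_v\times\cL^-_w\to\cL^-_u,\qquad
\cL^-_v\times\cL^-_w\to\cL^+_u.
\]
The products $1\cdot1$, $1\cdot y_1$ and $y_1\cdot y_2$ show that none of them is zero. They are equivariant for the stabilizer of $v$ and $w$, so by Lemma~\ref{le:products}(ii) they are the brackets of $\cE$. The remaining case $\cL_v^-\times\cL_w^+$ follows by interchanging $v$ and $w$.
\end{proof}

Taking $\overline{\QQ}_2$ as the ground field and extending scalars to $\cO$, we obtain item (i) of Theorem~\ref{th:main}. Together with Theorems~\ref{th:special} and \ref{th:E6} and Proposition~\ref{pr:simple}, this completes its proof.

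\bigskip

\section{Other reductions}

We first look at $\cM$ at the remaining primes.

\begin{proof}[Proof of Theorem~\ref{th:global}]
Items (i) and (iii) were proved in the previous section. Let $p$ be odd and take $\overline{\QQ}_p$ as the ground field. The order $\cO\cM$ equals $\bigoplus_v\cO\Lambda_v$. Let $\kappa$ be the invariant form on $\frg$ for which the coroots have norm $2$. The summands are orthogonal and unimodular for $\kappa$, so $\cO\cM$ is unimodular.

Fix $v\neq0$. The difference of two weights of $\frg_v$ on $\frg$ has norm at most $8<2p^2$, so different weights remain different modulo $p$. Hence $\cO\cM$ is the sum of $\cO\Lambda_v$ and of its intersections $\cO e_\alpha$ with the root spaces. By unimodularity we can arrange that $[e_\alpha,e_{-\alpha}]$ is the coroot of $\alpha$. The elements $e_{\pm\alpha}$, for $\alpha$ simple, generate a Chevalley order contained in $\cO\cM$. This Chevalley order is unimodular too, so the two orders coincide.
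\end{proof}

\smallskip

Now we change the volume form. Write $R=k[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$, where $k=\overline{\FF}_p$ and $t^{v_i}=1+x_i$ for a basis $v_1,\ldots,v_n$ of $V$ of determinant $1$. For $\lambda\in k$ let
\[
\omega_\lambda=\frac{dx_1}{1+\lambda x_1}\wedge\cdots\wedge\frac{dx_n}{1+\lambda x_n}.
\]
Using $\omega_\lambda$ instead of $\omega=\omega_1$ in Section~\ref{se:fields}, each algebra $\cL$ defined there gives a family of algebras $\cL(\lambda)$ on the fixed vector space $\cB^{n-1}$ or $\cB^{n-1}\oplus\cB^m$. The member $\cL(0)$ is $\ZZ$-graded, and the bracket of $\cE(0)$ is given by the very formulas that define $E(5|10)$.

\begin{corollary}\label{co:graded}
In characteristic $2$, the algebras $\cE(0)$ and $\cS(3)(0)$ are reductions of orders in $\fre_8$ and $\frg_2$ respectively. In characteristic $3$, the algebras $\cX(0)$ and $\cS(3)(0)$ are reductions of orders in $\fre_6$ and $\frf_4$ respectively.
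\end{corollary}
\begin{proof}
Let $\cL$ be the reduction of $\frg$ given by Theorem~\ref{th:main}, and let $d=\dim\frg$. For $\lambda\ne0$, the substitution $x_i\mapsto\lambda x_i$ takes $\omega_1$ to $\lambda^n\omega_\lambda$. Multiplying the volume form by a scalar does not change the algebra up to isomorphism, so $\cL(\lambda)\cong\cL$. The structure constants of $\cL(\lambda)$ are polynomials in $\lambda$.

The order is defined over the ring of integers $\cO_K$ of a finite extension $K$ of $\QQ_p$. In the affine space of structure constants over $\cO_K$, let $Y$ be the closure of the $\GL_d$-orbit of $\frg$. It is an integral scheme, flat over $\cO_K$ and stable under $\GL_d$. Its special fiber contains $\cL$, hence all $\cL(\lambda)$ with $\lambda\neq0$, hence $\cL(0)$.

Let $f$ be a nonzero function on $Y$ that vanishes on the complement of the orbit in the generic fiber. The local ring of $Y$ at $\cL(0)$ has a prime ideal of coheight one not containing $pf$. The quotient by this ideal is finite over $\cO_K$, because $\cO_K$ is complete. It provides a point of $Y(\cO)$ that reduces to $\cL(0)$ and whose generic point lies in the orbit. This point is the required order.
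\end{proof}

\begin{remark}
The passage to a finer grading can destroy the simple reduction. By \eqref{eq:torus}, $T_v[2]$ and $A$ generate the maximal abelian subgroup $\ZZ_2^9$ in the list of \cite{DE}. The associated fine grading refines the Dempwolff grading. Its components are $\frg_v$ and the lines spanned by the elements $e_\alpha\pm e_{-\alpha}$, for root vectors with $[e_\alpha,e_{-\alpha}]=h_\alpha$.

Suppose that, for $p=2$, an order graded in this way had a simple reduction. The radical of an invariant form is an ideal, so some multiple of $\kappa$ would be unimodular on the order. Then there would be a single scalar $\lambda$ such that the elements $\lambda(e_\alpha\pm e_{-\alpha})$ generate the components of rank one, and $\kappa/(2\lambda^2)$ is unimodular. Bracketing two of these elements shows that $\lambda\in\cO$. The order equals its derived algebra, by Nakayama's Lemma, so its component in $\frg_v$ would be spanned by the elements $2\lambda^2h_\alpha$. On this lattice $\kappa/(2\lambda^2)$ takes values in $2\cO$, a contradiction.
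\end{remark}

\end{document}
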